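\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\title{Irreducibility of Tate Cohomology and\\ Local Base Change for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
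\newcommand{\bM}{\mathbf M}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\begin{document}
\maketitle

\section{Introduction}
In this paper we study the Tate cohomology of Galois-fixed representations of an arbitrary reductive group, for a cyclic extension of local fields of prime degree $l$. When $l$ is quasi-banal we prove that it takes irreducible mod $l$ representations to irreducible ones and inverts base change, and when $l$ is banal that it is an equivalence of categories. There is no condition on the depth of the representations or on the characteristic of the fields. All representations are smooth, with coefficients in $k=\overline{\F}_l$.

\subsection{Motivation}
Let $E$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p\neq l$. Let $F\supset E$ be cyclic of degree $l$, and let $\sigma$ generate the Galois group. For a connected reductive group $\bG$ over $E$ we put $G=\bG(F)$ and $H=\bG(E)=G^\sigma$.

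An irreducible representation $\rho$ of $G$ is \emph{$\sigma$-fixed} if $\rho\circ\sigma\cong\rho$. It then extends uniquely to $G\rtimes\langle\sigma\rangle$ (\cite{TV}, Proposition 6.1). With $\Nm=1+\sigma+\dots+\sigma^{l-1}$, the Tate cohomology groups
\[ T^0(\rho)=\ker(\sigma-1)/\im\Nm,\qquad T^1(\rho)=\ker\Nm/\im(\sigma-1) \]
are representations of $H$. Treumann and Venkatesh \cite{TV} conjectured that they have finite length and that their constituents are related to $\rho$ by functoriality. Ronchetti \cite{Ro} asked for more in the case of cuspidal representations of $\GL_n$: Tate cohomology should \emph{be} the Frobenius twist of the representation whose base change is $\rho$. He proved this for a class of level zero representations.

Both predictions of Treumann and Venkatesh are now theorems. Finite length is due to Dhar and Nadimpalli \cite{DN2, DN3}, and Feng \cite{Fe} proved functoriality for the Fargues--Scholze parameters \cite{FS} of the constituents. These results do not say what $T^0(\rho)$ is, or even that it is non-zero. Exact answers in the literature concern particular groups, such as $\GL_n$ \cite{Ro, DN1, DN2} and division algebras in depth zero \cite{Dh}. For more general groups, Cotner \cite{Co} and Cotner--Feng \cite{CF} exhibit constituents of the Tate cohomology of cuspidal representations that are given by an explicit construction. Our aim is to find out whether the exact formula holds for a general $\bG$ and a general $\rho$.

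\subsection{Statement of results}
Let $W$ be the absolute Weyl group of $\bG$, let $\Gamma$ be the finite group through which the Galois group of $E$ acts on the based root datum, and put $c(\bG)=|W|\,|\Gamma|$. For $\GL_n$ this is $n!$. We borrow the following term from \cite{CHT}.

\begin{defn}
The degree $l$ is \emph{quasi-banal} if $l\nmid p\,c(\bG)$ and one of the following holds:
\begin{itemize}
\item[(a)] $q\equiv 1\pmod l$;
\item[(b)] $G$ has no element of order $l$ (the \emph{banal} case).
\end{itemize}
\end{defn}

Condition (a) holds for every ramified extension, since $E$ then contains $\mu_l$. Condition (b) holds as soon as $l\nmid q^{c(\bG)}-1$. Indeed, an element of order $l$ lies in a maximal $F$-torus, whose splitting field contains $\mu_l$ and has degree dividing $c(\bG)$. So for given $E$ and $\bG$, only finitely many degrees are excluded.

Write $\pi^{(l)}$ for the twist of $\pi$ by the Frobenius automorphism of $k$.

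\begin{thm}\label{main}
Suppose that $l$ is quasi-banal. For every $\sigma$-fixed irreducible representation $\rho$ of $G$, the representation $T^0(\rho)$ is irreducible and isomorphic to $T^1(\rho)$. It is cuspidal if and only if $\rho$ is. For every irreducible representation $\pi$ of $H$ there is a unique $\sigma$-fixed irreducible representation $\bc(\pi)$ of $G$ such that
\[ T^0(\bc(\pi))\cong\pi^{(l)}. \]
\end{thm}

The name $\bc$ is justified by Theorem 1.3.1 of \cite{Fe}. For the Weil restriction of $\bG_F$, that theorem says that if $\pi'$ is a constituent of $T^0(\rho')$, then the Fargues--Scholze parameter of $\rho'^{(l)}$ is the semisimplified restriction to $W_F$ of the parameter of $\pi'$. Tate cohomology commutes with Frobenius twists. Hence \emph{the parameter of $\bc(\pi)$ is the restriction of the parameter of $\pi$}.

In the banal case Tate cohomology also preserves all morphisms and extensions. Let $\Rep(G)^\sigma$ be the category of representations of $G$ whose irreducible subquotients are all $\sigma$-fixed.

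\begin{thm}\label{equiv}
Suppose that $l\nmid p\,c(\bG)$ and that $G$ has no element of order $l$. Then $\Rep(G)^\sigma$ is a direct factor of $\Rep(G)$, its objects extend functorially to $G\rtimes\langle\sigma\rangle$, and
\[ T^0:\Rep(G)^\sigma\longrightarrow\Rep(H) \]
is an equivalence of categories.
\end{thm}

One might hope that the condition $l\nmid p\,c(\bG)$ alone gives irreducibility. This is false, already for cuspidal representations of depth zero.

\begin{thm}\label{counter}
Let $q=4$ and $l=5$, let $F\supset E$ be unramified, and let $\bG$ be the unramified group $\SU_3$, so that $c(\bG)=12$. There is a $\sigma$-fixed irreducible cuspidal representation $\rho$ of $G$ such that $T^0(\rho)$ is reducible.
\end{thm}

\begin{rem}
The condition $l\nmid c(\bG)$ cannot be dropped either. If $H$ is the multiplicative group of a division algebra of degree $l$, then $G=\GL_l(F)$ and $\sigma$ has no fixed point on the flag variety. The Tate cohomology of an unramified principal series is then zero.

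For cuspidal $\rho$ we prove irreducibility under a weaker hypothesis than that of Theorem \ref{main}; see Proposition \ref{cusp}. We do not determine $T^0(\rho)$ in the remaining cases.
\end{rem}

\subsection{Overview of the paper}
Section 3 relates Tate cohomology to Jacquet modules and Hecke algebras. Section 4 treats cuspidal representations, without using types. We show that they are projective over all finite $l$-subgroups modulo the centre, and deduce from the building that they are projective modulo the centre. They therefore cut out matrix factors of Hecke algebras, and Tate cohomology takes such a factor to a matrix algebra. This last step is the one by which the Brauer construction realizes the Glauberman correspondence for finite groups, an idea of Alperin and Dade \cite{Al, Da} (see also \cite{Co}).

The passage to non-cuspidal representations is different in the two cases. In case (b), treated in section 5, we show that $\sigma$ acts trivially on the endomorphisms of Bernstein's progenerators. In case (a), treated in section 6, we apply the Brauer construction a second time, to the $l$-torsion in the centre of a Levi subgroup. This shows that parabolic inductions of irreducible cuspidal representations are semisimple. Results in this spirit are due to Puig \cite{Pu} for finite reductive groups, and to Vign\'eras for unramified representations of $\GL_n$ (Appendix B of \cite{CHT}). Section 7 contains the counterexample.

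\section{Notation}
Algebraic groups are written in boldface and their groups of $F$-points in ordinary font. For a Levi subgroup $\bM$, we write $\bA_M$ for the maximal split torus in its centre, $M^1$ for the common kernel of the absolute values of its rational characters, and $W(M)=N_G(M)/M$. We put $\bA=\bA_G$.

The functors $i_P$ and $r_P$ are unnormalized parabolic induction and restriction. A representation is cuspidal if it is killed by $r_P$ for all proper $P$. The smooth dual of $V$ is $V^\vee$. For a pro-$p$ group $U$, the projector onto $U$-invariants is $e_U$. For an open pro-$p$ subgroup $K$, the Hecke algebra is $\cH(G,K)=k[K\backslash G/K]$. A representation is \emph{equivariant} if it is given with an extension to the semidirect product with $\langle\sigma\rangle$.

We use the following facts from chapter II of \cite{V} (see also \cite{HV}).
\begin{itemize}
\item Irreducible representations are admissible, and each embeds in some $i_P\tau$ with $\tau$ irreducible and cuspidal.
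\item An irreducible representation is cuspidal if and only if its matrix coefficients are compactly supported modulo the centre.
\item (Geometric lemma.) If $P$ and $Q$ have the same Levi factor $M$ and $\tau$ is cuspidal, the Bruhat cells give a filtration of $r_Qi_P\tau$ whose graded pieces are unramified twists of the ${}^w\tau$, for $w\in W(M)$.
\end{itemize}
We also use two theorems of Dat, Helm, Kurinczuk and Moss (\cite{DHKM1}, Theorem 1.1 and Corollaries 1.3--1.5).
\begin{itemize}
\item The algebra $\cH(G,K)$ is finite over its centre, which is a finitely generated $k$-algebra. Subrepresentations of finitely generated representations are finitely generated.
\item (Second adjointness.) The functor $i_P$ has as right adjoint an unramified twist of $r_{\bar P}$. It preserves finitely generated projective objects.
\end{itemize}

Every $k[\sigma]$-module is a direct sum of Jordan blocks $J_1,\dots,J_l$, and it is free if and only if its $T^0$ vanishes. Put $x=\sigma-1$, so that $\Nm=x^{l-1}$. Both $T^0$ and $T^1$ have functorial filtrations with graded pieces
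\[ (\ker x\cap\im x^{i-1})/(\ker x\cap \im x^i),\qquad 1\le i\le l-1. \]
So if $T^0(V)$ is irreducible, then $T^1(V)\cong T^0(V)$. By the long exact sequence, $T^0$ takes a short exact sequence to a sequence that is exact in the middle.

If $\rho$ and $\rho'$ are irreducible and $\sigma$-fixed, then $\Hom_G(\rho,\rho')$ has dimension at most one. Since $k$ has characteristic $l$, the action of $\sigma$ on this space is trivial. We use this often.

The hypothesis $l\nmid c(\bG)$ is inherited by Levi subgroups and by $\bG/\bA$. Its consequences are collected in the next lemma.

\begin{lem}\label{struct}
Suppose that $l\nmid p\,c(\bG)$.
\begin{enumerate}
\item A maximal $E$-split torus of $\bG$ is maximal $F$-split. Hence every parabolic subgroup over $F$, with a chosen Levi factor, is $G$-conjugate to a pair defined over $E$. For $\bM$ defined over $E$, the torus $\bA_M$, the set of parabolic subgroups with Levi factor $\bM$ and the group $W(M)$ are the same over $E$ and over $F$. The order of $W(M)$ is prime to $l$.
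\item $H^1(\langle\sigma\rangle,G)=1$.
\item The index of $A_MM^1$ in $M$ is prime to $l$.
\item Suppose that $q\equiv1\pmod l$. Let $\bT$ be a maximal $F$-torus and $D\subset T$ a subgroup killed by $l$. Then $\bL=Z_\bG(D)^\circ$ is a Levi subgroup over $F$, and $D\subset A_L$. If $D=A_M[l]$, then $\bL=\bM$.
\end{enumerate}
Parts 3 and 4 also hold with $E$ in place of $F$.
\end{lem}

\begin{proof}
(1) The Galois groups of $E$ and $F$ have the same image $\Gamma$. So the centre of a minimal Levi subgroup has the same split rank over both fields. By \cite{BT}, the adjoint group of this Levi subgroup is a product of Weil restrictions of groups $\mathrm{PGL}_1(\Delta_i)$, where $\Delta_i$ is a central division algebra over an extension $E_i$ of $E$. Here $[E_i:E]$ divides $|\Gamma|$ and the degree of $\Delta_i$ divides $|W|$. So $\Delta_i\otimes_EF$ is a division algebra, and the adjoint group stays anisotropic. The other assertions follow because the relative root systems coincide.

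For the remaining parts, let $\bT$ be a maximal torus of a reductive subgroup of maximal rank. Let $\Omega$ be the group of automorphisms of $X=X_*(\bT)$ generated by the Weyl group of that subgroup and by the Galois group. Its order divides $c(\bG)$, so we can average over $\Omega$ in $X\otimes\Z_{(l)}$.

(2) Kottwitz \cite{Ko} identifies $H^1(E,\bG)$ with the torsion subgroup of the Galois coinvariants of $\pi_1(\bG)$, in such a way that restriction to $F$ becomes the transfer. The set $H^1(\langle\sigma\rangle,G)$ is the kernel of restriction, so it is killed by $l$. If $\bG$ has a root then $l$ is odd. Hence, after localizing at $l$, the coinvariants of $\pi_1(\bG)$ become $X_\Omega\otimes\Z_{(l)}$, which is torsion-free.

(3) Take $\Omega$ for $\bM$. The rational characters of $\bM$ form the lattice $X^*(\bT)^\Omega$, and $M/M^1$ embeds in its dual. The image of $A_M$ is $X^\Omega$. The pairing between $X^*(\bT)^\Omega$ and $X^\Omega$ is perfect over $\Z_{(l)}$.

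(4) Take $\Omega$ for $\bL$. As $\mu_l\subset E$, we have $\bT[l]\cong X/lX$ compatibly with $\Omega$. Thus $D$ lies in $(X/lX)^\Omega=X^\Omega/lX^\Omega=A_L[l]$. It follows that $\bL\subset Z_\bG(\bA_L)\subset Z_\bG(D)^\circ=\bL$, so $\bL$ is a Levi subgroup. If $D=A_M[l]$, then $\bA_L$ is a subtorus of $\bA_M$ containing all its $l$-torsion. Hence $\bA_L=\bA_M$.
\end{proof}

\section{Tate cohomology and Hecke algebras}
Let $D$ be a finite $l$-group and $V$ a $k[D]$-module. The \emph{Brauer construction} is
\[ V(D)=V^D\Big/\sum_{D'\subsetneq D}\mathrm{Tr}_{D'}^D\big(V^{D'}\big). \]
For $D=\langle\sigma\rangle$ it is $T^0(V)$. It commutes with filtered colimits, and $k[X](D)=k[X^D]$ for a $D$-set $X$. If an algebra $R$ acts on $V$ compatibly with $D$, then $R(D)$ is an algebra acting on $V(D)$.

\begin{lem}\label{prop-p}
Let $D$ act on a pro-$p$ group $U$, and let $V$ be a representation of $U\rtimes D$.
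\begin{enumerate}
\item The operator $e_U$ acts on $V(D)$ as $e_{U^D}$. Hence $V^U(D)=V(D)^{U^D}$.
\item If $U^D=1$ and $V$ is projective over every proper subgroup of $D$, then $\ker e_U$ is projective over $D$.
\end{enumerate}
If $N$ is an increasing union of $D$-stable open pro-$p$ subgroups and $V$ is a representation of $N\rtimes D$, then the projection $V\to V_N$ induces $V(D)_{N^D}\cong V_N(D)$.
\end{lem}

\begin{proof}
The space $V$ is the union of its $D$-summands $V^{U'}$, for $U'$ open, normal and $D$-stable. We have $(U/U')^D=U^D/U'^D$ since the action is coprime, and a filtered union of projective $k[D]$-modules is projective. So we may assume that $U$ is finite.

Now $|U|\equiv|U^D|\pmod l$, so the image of $e_U$ in $k[U](D)=k[U^D]$ is $e_{U^D}$. This gives (1). If $U^D=1$, then $1-e_U$ is a sum of traces from proper subgroups. By Higman's criterion, $\ker e_U$ is projective relative to the proper subgroups of $D$. It is also a $D$-summand of $V$, hence projective over each of them. This gives (2).

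The last assertion follows from (1), because $V_N=\varinjlim V^U$ over the $D$-stable open pro-$p$ subgroups of $N$, with the projectors $e_U$ as transition maps.
\end{proof}

Let $P$ be a parabolic subgroup defined over $E$. For equivariant representations $V$ of $G$ and $\tau$ of $M$ we have
\begin{equation}\label{commute}
T^0(r_PV)=r_{P^\sigma}T^0(V),\qquad T^i(i_P\tau)=i_{P^\sigma}T^i(\tau).
\end{equation}
The first formula is Lemma \ref{prop-p}; compare \cite{DN2}. The second is Proposition 3.3 of \cite{TV}, which computes the Tate cohomology of the sections of a sheaf by restriction to the fixed points. Here these are $(P\backslash G)^\sigma=P^\sigma\backslash H$. The two isomorphisms are compatible with evaluation at $1$, and hence with Frobenius reciprocity.

The next lemma is a form of the Brauer homomorphism of \cite{TV}. It holds for any locally pro-$p$ group with an action of $\sigma$.

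\begin{lem}\label{hecke}
Let $K\subset G$ be a $\sigma$-stable open pro-$p$ subgroup. Restriction of functions is an isomorphism of algebras $T^0\cH(G,K)\cong\cH(H,K^\sigma)$. For an equivariant representation $V$, the identification $T^0(V^K)=T^0(V)^{K^\sigma}$ is compatible with it.
\end{lem}

\begin{proof}
We have $(G/K)^\sigma=H/K^\sigma$, since $H^1(\langle\sigma\rangle,K)=1$. So Lemma \ref{prop-p} gives
\[ T^0\big(k[G/K]^K\big)=k[H/K^\sigma]^{K^\sigma}. \]
Let $f\in\cH(G,K)$ and $v\in V^K$ be $\sigma$-invariant. In the sum $f*v=\sum_{g\in G/K}f(g)gv$, the cosets not fixed by $\sigma$ contribute a norm. This proves the compatibility, and the case $V=k[G/K]$ shows that the isomorphism is multiplicative.
\end{proof}

\begin{lem}\label{occur}
Every irreducible representation $\pi$ of $H$ is a subquotient of $T^0(\rho)$ for some $\sigma$-fixed irreducible representation $\rho$ of $G$.
\end{lem}

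\begin{proof}
Choose $K$ as above with $S=\pi^{K^\sigma}\neq0$, and put $\cH=\cH(G,K)$. Then $S$ is a simple module over $B=T^0\cH$. The algebra $Z$ of $\sigma$-invariants in the centre of $\cH$ is finitely generated, and $\cH$ is finite over it. Some maximal ideal $\mathfrak m$ of $Z$ kills $S$.

By the Artin--Rees lemma, $\mathfrak m^n\cH\cap\cH^\sigma\subset\mathfrak m\cH^\sigma$ for large $n$. So the kernel of $B\to T^0(\cH/\mathfrak m^n\cH)$ lies in $\mathfrak mB$, and $S$ is a subquotient of $T^0(\cH/\mathfrak m^n\cH)$. The module $\cH/\mathfrak m^n\cH$ is finite-dimensional. By exactness in the middle, $S$ is a subquotient of $T^0(X)$ for some simple $\cH\rtimes\langle\sigma\rangle$-module $X$.

By Clifford theory, $X$ is either induced from $\cH$ or simple over $\cH$. In the first case $T^0(X)=0$. So $X=\rho^K$ with $\rho$ irreducible and $\sigma$-fixed, and Lemma \ref{hecke} concludes.
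\end{proof}

\section{The cuspidal case}
Put $\bar G=G/A=(\bG/\bA)(F)$. In this section we only assume:
\begin{itemize}
\item[(C)] $l\nmid p\,c(\bG)$, and for every $z\in\bar G$ of order $l$, the connected centralizer of $z$ in $\bG/\bA$ has a non-trivial $F$-split torus in its centre.
\end{itemize}
If $l$ is quasi-banal, then (C) holds for $\bG$ and for all its Levi subgroups. In case (a) this is Lemma \ref{struct}(4), applied to $\bM/\bA_M$. In case (b) the group $M/A_M$ has no element of order $l$. Indeed, by Lemma \ref{struct}(3) such an element would come from $M^1$. As $A_M\cap M^1$ is compact, $M^1$ would then contain a compact subgroup with a non-trivial finite Sylow $l$-subgroup.

Condition (C) holds in other cases too. One is $\mathrm{Sp}_{2n}$ when $l\nmid p\,2^nn!$ and $q$ has odd order modulo $l$, since the centralizers then have a general linear factor.

Let $A_0\subset A$ be an open $\sigma$-stable subgroup of finite index prime to $l$, and put $G_0=G/A_0$. A smooth character $A\to k^\times$ has finite image of order prime to $l$. So any finitely many irreducible representations of $G$ factor through a common $G_0$. Hilbert's theorem 90 gives $H^1(\langle\sigma\rangle,A_0)=0$, so $G_0^\sigma=H/A_0^\sigma$. Lemma \ref{struct}(2), applied to $\bG/\bA$, gives $H^1(\langle\sigma\rangle,G_0)=1$.

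\begin{prop}\label{cusp}
Assume \textup{(C)}, and let $\rho$ be an irreducible cuspidal representation of $G_0$.
\begin{enumerate}
\item The representation $\rho$ is projective and injective in $\Rep(G_0)$.
\item If $\rho$ is $\sigma$-fixed, then $T^0(\rho)$ is irreducible and cuspidal, and it determines $\rho$ among the $\sigma$-fixed irreducible cuspidal representations of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widetilde G$ denote $G_0$ in part 1 and $G_0\rtimes\langle\sigma\rangle$ in part 2.

\emph{Step 1. Let $D\subset\widetilde G$ be a finite $l$-group with $D\cap G_0\ne1$. If $\rho$ is projective over all proper subgroups of $D$, then it is projective over $D$.}

Choose $z\in D\cap G_0$ of order $l$ and central in $D$. Its image in $\bar G$ has order $l$. Let $\mathbf S$ be the maximal split central torus of the connected centralizer of this image. The centralizer of $\mathbf S$ is the image of a proper Levi subgroup $\bM$ of $\bG_F$, which is normalized by $D$. After conjugating, we may assume that $\bM$ is defined over $E$.

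By Lemma \ref{struct}(1), $D$ permutes the parabolic subgroups with Levi factor $M$ through $W(M)$, whose order is prime to $l$. So $D$ normalizes one of them, say $P=MN$. The semisimple element $z$ has connected centralizer inside the image of $\bM$, so $N^z=1$. As $\rho_N=0$, the space $\rho$ is the increasing union of the kernels of $e_U$, for $U\subset N$ compact, open and $D$-stable. These kernels are projective over $D$ by Lemma \ref{prop-p}(2), hence so is $\rho$.

\emph{Step 2. A representation $V$ of $\widetilde G$ that is projective over all finite $l$-subgroups has finite projective dimension.}

A compact open subgroup $K'\subset\widetilde G$ has an open normal pro-$p$ subgroup, so its Sylow $l$-subgroups are finite. The restriction $V|_{K'}$ is a direct sum of representations of quotients of $K'$ by open normal pro-$p$ subgroups. Each of these is projective over a Sylow $l$-subgroup, so $V|_{K'}$ is projective.

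The group $\widetilde G$ acts on the reduced building of $\bG_F$, which is contractible and finite-dimensional, with compact open stabilizers. Tensor $V$ with the chain complex of the barycentric subdivision. The result is a finite resolution of $V$ by sums of representations $\cInd_{K'}^{\widetilde G}(V|_{K'})$, which are projective.

\emph{Step 3. Proof of part 1.}

By Step 1 and induction on $|D|$, the representation $\rho$ is projective over all finite $l$-subgroups of $G_0$. So it has finite projective dimension $d$, and it has a resolution of length $d$ by finitely generated projective objects. The functor $\Ext^d(\rho,-)$ is therefore right exact. It is given by tensoring over the Hecke algebra with a non-zero finitely generated right module. This module has an irreducible quotient, which is admissible and so of the form $V^\vee$. Then $V$ is irreducible and $\Ext^d(\rho,V)\ne0$.

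Suppose that $d>0$. We get a contradiction by writing $V$ as a quotient of some $I$ with $\Ext^d(\rho,I)=0$. If $V$ is not cuspidal, second adjointness makes it a quotient of some $I=i_P\tau$ with $P$ proper, and
\[ \Ext^d(\rho,i_P\tau)=\Ext^d(r_P\rho,\tau)=0. \]
If $V$ is cuspidal, matrix coefficients embed $V^\vee$ in $k[G_0/K]$ for some open pro-$p$ subgroup $K$. So $V$ is a quotient of $I=k[G_0/K]^\vee$. The smooth dual of a projective object is injective, so again $\Ext^d(\rho,I)=0$.

Hence $\rho$ is projective. So is $\rho^\vee$, and therefore $\rho$ is injective.

\emph{Step 4. If $\rho$ is $\sigma$-fixed, then $T^0(\rho)\ne0$.}

Suppose that $\rho$ is free over $\langle\sigma\rangle$. A non-trivial $l$-subgroup of $\widetilde G$ meeting $G_0$ trivially is conjugate to $\langle\sigma\rangle$, because $H^1(\langle\sigma\rangle,G_0)=1$. By Step 1 and induction, $\rho$ is projective over all finite $l$-subgroups of $\widetilde G$. By Step 2 it has a finite projective resolution over $\widetilde G$.

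The functor $\Hom_{G_0}(\rho,-)$ is exact by part 1. It takes projective representations of $\widetilde G$ to free $k[\sigma]$-modules, since they are summands of representations induced from $G_0$. So the trivial module $k=\End_{G_0}(\rho)$ has a finite free resolution over $k[\sigma]$. This is impossible.

\emph{Step 5. Proof of part 2.}

Let $K\subset G_0$ be a $\sigma$-stable open pro-$p$ subgroup, and put $X=\rho^K$. By part 1, $\End_k(X)$ is a $\sigma$-stable direct factor of $\cH(G_0,K)$. The latter is a permutation module for $\sigma$. So only the Jordan blocks $J_1$ and $J_l$ occur in $X\otimes X^*$.

For $2\le i\le l-2$, the module $J_i\otimes J_i$ has $J_3$ as a summand. Moreover $J_1\otimes J_{l-1}=J_{l-1}$. Hence $X\cong J^{\oplus n}\oplus(\text{free})$, with $J=J_1$ or $J=J_{l-1}$. The ring $T^0\End_k(X)$ is the ring of $k[\sigma]$-endomorphisms of $X$ modulo those that factor through a free module. For $J$ that ring is $k$. So
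\[ T^0\End_k(X)=M_n(k)=\End_k(T^0X). \]

By Lemma \ref{hecke}, this algebra is a direct factor of $\cH(G_0^\sigma,K^\sigma)$. Thus $T^0(\rho)^{K^\sigma}=T^0X$ is either zero or the unique simple module of that factor. The groups $K^\sigma$ form a basis of neighbourhoods of $1$, so with Step 4 we find that $T^0(\rho)$ is irreducible. It is cuspidal by \eqref{commute}. Finally, non-isomorphic $\rho$ give orthogonal factors, and hence non-isomorphic $T^0(\rho)$.
\end{proof}

\begin{rem}
Part 1 makes no use of $\sigma$. In case (b) it therefore also holds for $H$ and its Levi subgroups.
\end{rem}

\section{The banal case}
In this section $l\nmid p\,c(\bG)$ and $G$ has no element of order $l$. Every compact subgroup of $G$ then has pro-order prime to $l$. The argument of Step 2, applied to the extended building, shows that $\Rep(G)$ has finite global dimension. All Levi subgroups are taken to be defined over $E$.

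We first note that $M=M^1M^\sigma$. Indeed, the Bruhat decomposition gives $M=M^1M_0$, for a minimal Levi subgroup $M_0$. The automorphism $\sigma$ acts trivially on $M_0/M_0^1$. The group $M_0^1$ is compact of pro-order prime to $l$, so each of its cosets contains a $\sigma$-fixed element. Therefore $M$ and $M^\sigma$ have the same unramified characters. We put
\[ R=k[M/M^1]=k\big[M^\sigma/(M^\sigma)^1\big]. \]

We now recall Bernstein's theory in this setting; see also \cite{DHKM2}. Let $\tau$ be an irreducible cuspidal representation of $M$. Its restriction to $M^1$ is semisimple of finite length. That restriction is projective and injective by Proposition \ref{cusp}(1), because $A_M\cap M^1$ is compact of pro-order prime to $l$. So the representations of $M$ whose restriction to $M^1$ is a sum of constituents of $\tau$ form a direct factor $\cB_\tau$ of $\Rep(M)$. It has the finitely generated projective generator
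\[ \tilde\tau=\tau\otimes R=\cInd_{M^1}^M\tau. \]

Put $\cP=\bigoplus_Pi_P\tilde\tau$, where $P$ runs over the parabolic subgroups with Levi factor $M$. By second adjointness, $\cP$ is finitely generated and projective, and every irreducible representation of $G$ is a quotient of some such $\cP$. By the geometric lemma, there are no non-zero maps between the objects $\cP$ attached to different inertial classes of pairs $(M,\tau)$. Thus $\Rep(G)$ is a product of blocks indexed by these classes, with progenerators $\cP$. On the block of $(M,\tau)$, the exact functor $\bigoplus_Pr_P$ kills no non-zero object. The same statements hold for $H$.

\begin{lem}\label{stable}
The block of $(M,\tau)$ is $\sigma$-stable if and only if $\tau$ is $\sigma$-fixed.
\end{lem}

\begin{proof}
Suppose that the block is stable. Then $\sigma$ permutes the classes of the ${}^w\tau$ modulo unramified twists. Their number is prime to $l$ and $\sigma$ commutes with $W(M)$, so $\sigma$ fixes each of them. Thus $\tau\circ\sigma\cong\tau\otimes\chi$ with $\chi$ unramified, and iterating gives $\tau\otimes\chi^l\cong\tau$. The character $\chi$ has finite order prime to $l$, so it is a power of $\chi^l$. Hence $\tau\otimes\chi\cong\tau$. The converse is clear.
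\end{proof}

For $\sigma$-fixed $\tau$ we write $\tau_0=T^0(\tau)$, and we let $\sigma$ act on $\tilde\tau=\tau\otimes R$ through the first factor. Consider an equivariant representation $V$ of $M$ that lies in the product of the categories $\cB_\tau$ with $\tau$ $\sigma$-fixed. We call $V$ \emph{rigid} if $\sigma$ acts trivially on $\Hom_{M^1}(\tau,V)$ for all such $\tau$. Direct sums and equivariant subquotients of rigid representations are rigid.

\begin{lem}\label{rigid}
\begin{enumerate}
\item The functor $T^0$ is exact on rigid representations. If $V$ and $V'$ are rigid, then every $M$-map $V\to V'$ commutes with $\sigma$, and
\[ T^0:\Hom_M(V,V')\longrightarrow\Hom_{M^\sigma}(T^0V,T^0V') \]
is bijective.
\item If $\tau$ is $\sigma$-fixed, then $\tilde\tau$ is rigid, and so is $r_Qi_P\tilde\tau$ for all $P$ and $Q$ with Levi factor $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{cusp}(2), distinct categories $\cB_\tau$ give distinct categories $\cB_{\tau_0}$. So we can work in a single $\cB_\tau$. The algebra $C=\End_{M^1}(\tau)$ is semisimple. By Lemma \ref{struct}(3), it is the sum of its eigenspaces under $M/A_MM^1$:
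\[ C=\bigoplus_{\chi\text{ unramified}}\Hom_M(\tau,\tau\otimes\chi). \]
Hence $\sigma$ acts trivially on $C$. There is a similar formula for $\tau_0$, and by Proposition \ref{cusp}(2) we have $\tau\cong\tau\otimes\chi$ if and only if $\tau_0\cong\tau_0\otimes\chi$. So $T^0$ identifies $C$ with $\End_{(M^\sigma)^1}(\tau_0)$.

A rigid $V$ is $X\otimes_C\tau$ as a representation of $M^1\rtimes\langle\sigma\rangle$, where $X=\Hom_{M^1}(\tau,V)$ and $\sigma$ acts through $\tau$ only. Thus $T^0V=X\otimes_C\tau_0$, which is exact in $V$. Moreover
\[ \Hom_{M^1}(V,V')=\Hom_C(X,X')=\Hom_{(M^\sigma)^1}(T^0V,T^0V'), \]
and all these maps commute with $\sigma$. Since $M=M^1M^\sigma$, taking invariants under $M^\sigma$ gives the claim.

(2) The representation $\tilde\tau$ is rigid because $\Hom_{M^1}(\tau,\tilde\tau)=C\otimes R$. The Bruhat cells are $\sigma$-stable, since $W(M)$ has representatives in $H$. A $k$-valued Haar measure is invariant under an automorphism of order $l$. So the filtration of the geometric lemma is equivariant, and its graded pieces, which are unramified twists of the ${}^w\tilde\tau$, are rigid.

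Fix a $\sigma$-fixed irreducible cuspidal $\tau'$ and put $X=\Hom_{M^1}(\tau',r_Qi_P\tilde\tau)$. It is an $R$-module through the action of $R$ on $\tilde\tau$. It has a filtration whose graded pieces $X_w$ are free over $R$ and have trivial action of $\sigma$.

Choose $a\in A_M^\sigma$ whose conjugates under $W(M)$ have distinct classes in $M/M^1$. Then $a$ acts on $X$, commuting with $R$ and $\sigma$. On $X_w$ it acts as a non-zero constant times the class of the corresponding conjugate of $a$. These elements of $R$ are distinct. So over the fraction field of $R$, the eigenspaces of $a$ split the filtration equivariantly. As $X$ is torsion-free, $\sigma$ acts trivially on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Fix a $\sigma$-stable block, attached to $(M,\tau)$. By \eqref{commute}, both $T^0(\cP)$ and $T^1(\cP)$ are isomorphic to the progenerator $\cP_0$ of the block $\cB_0$ of $\Rep(H)$ attached to $(M^\sigma,\tau_0)$. Frobenius reciprocity gives
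\[ \cE:=\End_G(\cP)=\bigoplus_Q\Hom_M(r_Q\cP,\tilde\tau). \]
By Lemma \ref{rigid} and \eqref{commute}, every element of $\cE$ commutes with $\sigma$, and $T^0:\cE\to\End_H(\cP_0)$ is an isomorphism.

The functor $X\mapsto X\otimes_\cE\cP$ is an equivalence from right $\cE$-modules to our block. Letting $\sigma$ act through $\cP$ makes every object of the block equivariant, functorially. In particular all irreducible objects of the block are $\sigma$-fixed. A block that is not $\sigma$-stable has no $\sigma$-fixed irreducible object. So $\Rep(G)^\sigma$ is the product of the $\sigma$-stable blocks.

Consider the functor $\Phi(X)=T^0(X\otimes_\cE\cP)$. Every $X$ has a finite projective resolution. For projective $X$, both Tate cohomology groups of $X\otimes_\cE\cP$ lie in $\cB_0$. The long exact sequence then shows that $\Phi(X)$ lies in $\cB_0$ for all $X$.

The functor $X\mapsto r_Q(X\otimes_\cE\cP)$ is exact. Its values are quotients of sums of copies of $r_Q\cP$, so they are rigid. By \eqref{commute} and Lemma \ref{rigid}, the functor $r_{Q^\sigma}\circ\Phi$ is exact for every $Q$ with Levi factor $M$. As $\bigoplus_Q r_{Q^\sigma}$ detects exactness on $\cB_0$, the functor $\Phi$ is exact.

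The natural map $X\otimes_\cE\cP_0\to\Phi(X)$ is an isomorphism for free $X$, hence for all $X$. So $T^0$ is an equivalence from our block to $\cB_0$.

It remains to match the blocks. If $(M^\sigma,\tau_0)$ and $(M'^\sigma,\tau_0')$ are inertially equivalent, then so are $(M,\tau)$ and $(M',\tau')$, by Proposition \ref{cusp}(2). Every block of $\Rep(H)$ is obtained, by Lemma \ref{occur}.
\end{proof}

Theorem \ref{main} in case (b) follows. The equivalence is a bijection on irreducible objects, and it matches the blocks with $M=G$ to those with $M^\sigma=H$. The Frobenius twist permutes the irreducible representations of $H$.

\section{The ramified case}
We now treat case (a), which includes all ramified extensions. So $l\nmid p\,c(\bG)$ and $q\equiv1\pmod l$. Let $P$ be a parabolic subgroup with Levi factor $M$, both defined over $E$, and put $D=A_M[l]$. For every parabolic subgroup $Q$ with Levi factor $M$, the group $D$ has no non-trivial fixed point on the unipotent radical of $Q$, by Lemma \ref{struct}(4). So Lemma \ref{prop-p} gives
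\begin{equation}\label{smith}
V(D)\cong(r_QV)(D)
\end{equation}
for every representation $V$ of $G$. The left side does not depend on $Q$, and it carries an action of $N_G(M)$.

\begin{prop}\label{ss}
Let $\tau$ be an irreducible cuspidal representation of $M$, and put $I=i_P\tau$.
\begin{enumerate}
\item Restriction of functions gives an isomorphism $I(D)\cong\Ind_M^{N_G(M)}\tau$.
\item For every subquotient $V$ of $I$, and every $Q$ with Levi factor $M$, we have $V(D)\cong r_QV$.
\item The representation $I$ is semisimple.
\end{enumerate}
The same holds for $H$ in place of $G$.
\end{prop}

\begin{proof}
The central $l$-group $D$ acts trivially on $\tau$. For $f\in I$, $n\in N_G(M)$ and $d\in D$, we therefore have
\[ f(nd)=\tau(ndn^{-1})f(n)=f(n). \]
So restriction to $N_G(M)$ kills the traces from proper subgroups of $D$. It defines an $N_G(M)$-map $I(D)\to\Ind_M^{N_G(M)}\tau$.

This map is onto. Indeed, the points $Pn$ of $P\backslash G$, for $n\in W(M)$, are distinct. Given $v\in\tau$, take a small compact open subgroup $K$ normalized by $D$. The function supported on $PnK$ and equal to $v$ on $nK$ is $D$-invariant, and it vanishes at the other points.

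As a representation of $M$, the target has length $|W(M)|$. So does $r_QI$, by the geometric lemma. By \eqref{smith}, $I(D)$ is a subquotient of $(r_QI)^D$. Comparing lengths, we obtain (1), and we see that $D$ acts trivially on $r_QI$. Then $D$ acts trivially on $r_QV$ for every subquotient $V$ of $I$, and \eqref{smith} gives (2).

In particular $V\mapsto V(D)$ is exact on subquotients of $I$. It kills no non-zero subrepresentation of $I$, by Frobenius reciprocity for $r_P$. It kills no non-zero quotient of $I$, by second adjointness for $r_{\bar P}$. So the map of algebras
\[ \End_G(I)\longrightarrow\End_{N_G(M)}(I(D)) \]
is injective. By Frobenius reciprocity and parts 1 and 2, both sides have the dimension of $\Hom_M(\bigoplus_w{}^w\tau,\tau)$. So the map is an isomorphism.

The representation $I(D)$ is semisimple over $M$. It is then semisimple over $N_G(M)$, since $l\nmid|W(M)|$. Hence $I$ is a direct sum of subrepresentations $I_j$ with $I_j(D)$ irreducible. If $V$ were a non-zero proper subrepresentation of $I_j$, then $V(D)$ and $(I_j/V)(D)$ would both be non-zero, which contradicts exactness. So each $I_j$ is irreducible.
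\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(a)}]
Let $\rho$ be irreducible and $\sigma$-fixed. By Lemma \ref{struct}(1), it embeds in some $I=i_P\tau$ as above. Then $r_P\rho=\rho(D)$ is a non-zero $N_G(M)$-subrepresentation of $\Ind_M^{N_G(M)}\tau$. So its irreducible constituents over $M$ are exactly the conjugates ${}^w\tau$. The automorphism $\sigma$ permutes them and commutes with $W(M)$. Their number is prime to $l$, so they are all $\sigma$-fixed.

Thus $I$ is equivariant. By \eqref{commute}, $T^0(I)$ is $I_0=i_{P^\sigma}\tau_0$, where $\tau_0=T^0(\tau)$ is irreducible and cuspidal by Proposition \ref{cusp}. In particular $I_0$ is semisimple, by Proposition \ref{ss}.

The isomorphisms in Proposition \ref{ss} commute with $\sigma$, and $W(M)$ has representatives in $H$. So
\[ r_PI=\bigoplus_{w\in W(M)}{}^w\tau \]
as a representation of $M\rtimes\langle\sigma\rangle$. Frobenius reciprocity gives $\End_G(I)=\bigoplus_w\Hom_M({}^w\tau,\tau)$, and $\sigma$ acts trivially on this space. The resulting map of algebras $T^0:\End_G(I)\to\End_H(I_0)$ is the direct sum of the maps
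\[ \Hom_M({}^w\tau,\tau)\longrightarrow\Hom_{M^\sigma}({}^w\tau_0,\tau_0). \]
Each of these is bijective by Proposition \ref{cusp}(2).

So $I$ and $I_0$ are semisimple, and $T^0$ identifies their endomorphism algebras. It therefore takes irreducible summands of $I$ to irreducible summands of $I_0$, and non-isomorphic ones to non-isomorphic ones. In particular $T^0(\rho)$ is irreducible, with cuspidal support $(M^\sigma,\tau_0)$. Thus it is cuspidal if and only if $\rho$ is.

The pair $(M^\sigma,\tau_0)$ determines $(M,\tau)$ up to conjugacy, by Proposition \ref{cusp}(2). By Proposition \ref{ss}, $r_P\rho$ has every conjugate of $\tau$ as a quotient for every $P$ with Levi factor $M$. So all irreducible representations with this cuspidal support embed in the same $I$. Hence $T^0(\rho)$ determines $\rho$. By Lemma \ref{occur}, every irreducible representation of $H$ is of the form $T^0(\rho)$.
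\end{proof}

\section{A counterexample}
We prove Theorem \ref{counter}. Put $m=4^5$ and $\mathsf G=\SU_3(m)$, the reductive quotient of a $\sigma$-stable hyperspecial subgroup $K$ of $G$. We may take $\sigma$ to act on $\F_{m^2}$ by $x\mapsto x^{16}$. Then $\mathsf G^\sigma=\SU_3(4)$.

Let $\mathcal X$ be the set of the $m^3+1$ isotropic lines. Let $Y$ be the space of functions $\mathcal X\to k$ with sum zero, modulo the constants. It is a self-dual $\mathsf G$-module. Define $Y_0$ in the same way for $\mathsf G^\sigma$. The decomposition numbers of $\SU_3$ were found by Geck \cite{Ge} and by Okuyama and Waki \cite{OW}. As $5$ divides both $m+1$ and $4+1$, they give the following.
\begin{quote}
The composition factors of $Y$ are $\varphi,\varphi,\vartheta$, where $\dim\varphi=m(m-1)$ and $\dim\vartheta=(m-1)(m^2-m+1)$. The module $Y_0$ also has length three.
\end{quote}
Both $\varphi$ and $\vartheta$ are self-dual and $\sigma$-fixed, since they are distinguished by their dimensions. They are cuspidal: the unipotent radical $U$ of a $\sigma$-stable Borel subgroup has two orbits on $\mathcal X$, so $Y^U=0$.

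The constants and the quotient by the functions of sum zero split off $\sigma$-equivariantly from $k[\mathcal X]$, by means of two $\sigma$-fixed points. Since $T^0k[\mathcal X]=k[\mathcal X^\sigma]$, it follows that $T^0(Y)=Y_0$.

\begin{prop}\label{finite}
At least one of $T^0(\varphi)$ and $T^0(\vartheta)$ has length greater than one.
\end{prop}

\begin{proof}
Suppose not. The module $Y$ has $\varphi$ as a quotient. Otherwise its head would be $\vartheta$, and so would its socle by self-duality, which would force $Y=\vartheta$. By self-duality $\varphi$ is also a submodule. As $\sigma$ acts unipotently on spaces of homomorphisms, we can choose non-zero $\sigma$-invariant maps $a:Y\to\varphi$ and $b:\varphi\to Y$.

Now $T^0(Y)$ has length three, while $T^0(\ker a)$ and $T^0(Y/b\varphi)$ have length at most two. By exactness in the middle, $T^0(a)$ is surjective and $T^0(b)$ is injective. We will show that nevertheless $\nu=ba$ acts as zero on a part of $T^0(Y)$ where $T^0(\varphi)$ is non-zero.

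Let $Z\cong\F_m$ be the centre of $U$. Let $\psi$ be a non-trivial $\sigma$-invariant character of $Z$, and let $e\in k[Z]$ be its idempotent. Then $ek[U]=\End_k(\eta)$, where $\eta$ is the Heisenberg representation, of dimension $m$.

The diagonal torus has a cyclic subgroup $S$ of order $m+1=25\cdot41$ that centralizes $Z$. It acts on $U/Z\cong\F_{m^2}$ through $t\mapsto t^3$, hence freely on the non-zero elements. We have $\sigma(t)=t^{16}$ on $S$. So $S^\sigma$ has order $5$, and the only $\sigma$-invariant character $S\to k^\times$ is the trivial one.

Since $m$ is prime to $|S|$, the representation $\eta$ has a unique extension to $SU$ with determinant one on $S$. For $t\in S$, regard $\eta(t)$ as an element of $ek[U]$ and put
\[ \tilde t=t\,\eta(t)^{-1}\in ek[SU]. \]
The elements $\tilde t$ commute with $U$, and the map $t\mapsto\tilde t$ is multiplicative and commutes with $\sigma$. For any $\mathsf G$-module $V$ we have $eV=\eta\otimes\cM(V)$. The functor $\cM$ is exact, and $S$ acts on $\cM(V)$ through the $\tilde t$.

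We compute $\cM(\varphi)$. The group $Z$ acts non-trivially on $\varphi$, because $\mathsf G$ is simple. The torus permutes the $m-1$ non-trivial characters of $Z$ transitively. So $\dim e\varphi=m$, and $\cM(\varphi)$ is a character of $S$. It is $\sigma$-invariant, hence trivial.

We compute $\cM(Y)$. The group $U$ acts simply transitively on the complement of a point of $\mathcal X$. So $eY=ek[U]$ and $\cM(Y)=\eta^*$. The group $S$ permutes the $m^2$ lines $k\,eu$ spanning $\End_k(\eta)$, with one fixed line and $m-1$ free orbits. So the commutant of $S$ in $\End_k(\eta)$ has dimension $m=\dim\eta$. A linear operator whose commutant has the same dimension as the space has a cyclic vector. Therefore $\cM(Y)\cong k[S]/\mathfrak a$, for an ideal $\mathfrak a$ of dimension one. This ideal is $\sigma$-stable, so $S$ acts on it by a $\sigma$-invariant character. Hence $\mathfrak a$ is spanned by $\sum_{t\in S}t$.

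In particular, the invariants and the coinvariants of $S$ on $\cM(Y)$ are both one-dimensional. So up to a scalar there is only one non-zero endomorphism of $\cM(Y)$ that factors through the trivial module. One such endomorphism is $\cM(\nu)$.

To construct another, choose a non-zero homomorphism $\lambda:S\to\F_5$ and put $y=\sum_t\lambda(t)t$. Then $y\notin\mathfrak a$, while $(t-1)y\in\mathfrak a$ for all $t\in S$. So multiplication by $y$ is also such an endomorphism. It follows that $\nu$ acts on $eY$ as a scalar multiple of
\[ \tilde y=\sum_{t\in S}\lambda(t)\,\tilde t. \]

The function $\lambda$ is $\sigma$-invariant because $16\equiv1\pmod5$. It vanishes on $S^\sigma$ because $25$ divides $|S|$. So $\tilde y$ is a sum over free $\sigma$-orbits, that is, a norm in $k[\mathsf G]$. Hence $\nu$ acts as zero on $T^0(eY)$.

On the other hand, this action is a surjection onto $T^0(e\varphi)$ followed by an injection. The space $T^0(e\varphi)$ is non-zero, because $\dim e\varphi=m$ is prime to $5$. This is a contradiction.
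\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose $\xi\in\{\varphi,\vartheta\}$ such that $T^0(\xi)$ has length greater than one, and inflate it to $K$. As $\bG$ is simply connected and $\xi$ is cuspidal, $\rho=\cInd_K^G\xi$ is an irreducible cuspidal representation of depth zero \cite{HV}. It is $\sigma$-fixed.

The functions supported on $KH$ form a direct summand of $\rho$ for $H\times\langle\sigma\rangle$. The Tate cohomology $T^0$ of this summand is $\cInd_{K^\sigma}^HT^0(\xi)$. This representation is reducible, because compact induction is exact and faithful. Hence $T^0(\rho)$ is reducible.
\end{proof}

\end{document}
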